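\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\GG{\mathbf{G}}
\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\mm{\overline{\mathcal{M}}}
\def\sbar{\overline{\mathcal{S}}}
\def\thet{\overline{\Theta}_{\mathrm{null}}}

\begin{document}
\title{Even spin curves of genus $8$ via nodal $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For the moduli spaces $\sbar_g^+$ of even spin curves, genus $8$ marks the passage from uniruled varieties to varieties of general type. Farkas \cite{F1} proved that $\sbar_g^+$ is uniruled for $g\leq 7$ and of general type for $g\geq 9$, and that $\kappa(\sbar_8^+)\geq 0$. The remaining case was settled by Farkas and Verra, see \cite{FV1} and \cite{FV2} Theorem 0.1. The purpose of this paper is to give a simpler proof of their result:

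\begin{theorem}\label{main}
The moduli space $\sbar_8^+$ has Kodaira dimension zero.
\end{theorem}

Let $\pi:\sbar_8^+\rightarrow \mm_8$ be the forgetful map, $\thet\subset \sbar_8^+$ the divisor of vanishing theta-nulls, and $\mm_{8,7}^2\subset \mm_8$ the closure of the locus of curves with a $\mathfrak g^2_7$. We set
$$\cM^{\circ}:=\mm_8-\bigl(\mm_{8,7}^2\cup \Delta_1\cup \ldots \cup \Delta_4\bigr), \qquad \cS^{\circ}:=\pi^{-1}(\cM^{\circ}), \qquad \Theta^{\circ}:=\thet\cap \cS^{\circ}.$$
The pluricanonical divisor found in \cite{F1} is disjoint from $\cS^{\circ}-\Theta^{\circ}$, so it is enough to show that this open set carries only constant regular functions. Poles along $\Theta^{\circ}$ are excluded by the following version of \cite{FV2} Proposition 0.9, which we prove by a different construction:

\begin{proposition}\label{pencil}
Let $D\subset \cS^{\circ}$ be a closed subset which does not contain $\Theta^{\circ}$. Then there is a complete rational curve $R\subset \cS^{\circ}$ such that $R\not\subset D$ and $R\cdot \thet<0$.
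\end{proposition}

To explain what is new, let us recall the argument of \cite{FV1}, \cite{FV2}. It is also presented in the surveys \cite{F2}, \cite{V}, and it is the only one we are aware of. By a theorem of Mukai \cite{M}, a general curve $C$ of genus $8$ with a vanishing theta-null is a linear section of the Grassmannian $\GG:=G(2,6)\subset \PP^{14}$. The theta-null gives a rank $3$ quadric containing $C$, which extends to a quadric $\tilde{Q}\supset \GG$. Farkas and Verra show that $\tilde{Q}$ is smooth, using the Mukai bundle of $C$, its pencils $\mathfrak g^1_5$ and a count of moduli of lattice polarized $K3$ surfaces. Next they place $C$ on a smooth doubly elliptic $K3$ surface lying on a rank $4$ quadric. Their curve $R$ is a special pencil on this surface. It has two reducible members with seven nodes each, whose contributions are computed in the deformation space of a spin curve. A second family, made of plane septics, and the rigidity of the boundary take care of the other components of the canonical divisor.

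\vskip 3pt
We owe to \cite{FV2} the plan of looking for $R$ on a surface section of $\GG$, as well as the use of $\tilde{Q}$, but we assume no result of that paper. The proof is shortened in three places.

\vskip 3pt
\noindent (1) The smoothness of $\tilde{Q}$ follows from one inequality between dimensions of vector spaces, see Lemma \ref{smooth}.

\vskip 2pt
\noindent (2) We use a surface $S$ which itself lies on a quadric of \emph{rank $3$}. Every smooth hyperplane section of $S$ then has a vanishing theta-null, and $R$ is just a general pencil. Moving $\GG$ by the \emph{orthogonal group} of $\tilde{Q}$, we learn from Kleiman's theorem that $S$ has seven ordinary nodes and no other singularities. This number alone gives $R\cdot \thet<0$.

\vskip 2pt
\noindent (3) No second family is needed. The Brill-Noether divisor and the boundary are handled together, because $\cM^{\circ}$ is dominated by the complement of a subset of codimension at least $2$ in a Grassmannian.

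\vskip 3pt
Such $7$-nodal surfaces already occur in the proof of \cite{FV2} Proposition 6.1, where they serve to reach a contradiction, cf. Remark \ref{compare}. The idea of reading off the ramification of $\pi$ along a pencil from the nodes of a surface on a rank $3$ quadric is used for canonical surfaces in \cite{FV2} Theorem 4.2. The results of \cite{FV2} on Prym curves and Nikulin surfaces are independent of Theorem \ref{main} and are not discussed here.

\section{Divisors on $\sbar_8^+$}

We work over $\mathbb C$ and write $\equiv$ for $\mathbb Q$-linear equivalence. In this section we list the facts about moduli of curves that will be used.

Cornalba's compactification $\sbar_8^+$ is a normal $\mathbb Q$-factorial projective variety and $\pi$ is finite and surjective, see \cite{Cor} and \cite{F1} Section 1. Its boundary divisors $A_i, B_i$ and their classes $\alpha_i, \beta_i$ satisfy
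\begin{equation}\label{boundary}
\pi^*(\Delta_0)=A_0+2B_0 \quad \mbox{ and } \quad \pi^*(\delta_i)=\alpha_i+\beta_i \ \mbox{ for } i=1, \ldots, 4.
\end{equation}
Every spin curve in $B_0$ has an exceptional component. Hence a pair $[C,\eta]$, where $C$ is a stable curve and $\eta$ is a line bundle on $C$ with $\eta^{\otimes 2}\cong \omega_C$, never lies in $B_0$.

The divisor $\thet$ is the closure of $\{[C,\eta]\in \cS_8^+: h^0(C,\eta)>0\}$. From \cite{F1} Theorem 0.2 and the formula preceding it, we have
\begin{align}
\thet&\equiv \frac{1}{4}\lambda-\frac{1}{16}\alpha_0-\frac{1}{2}\sum_{i=1}^4 \beta_i, \label{theta}\\
K_{\sbar_8^+}&\equiv 13\lambda-2\alpha_0-3\beta_0-3(\alpha_1+\beta_1)-2\sum_{i=2}^4(\alpha_i+\beta_i). \notag
\end{align}
By \cite{EH}, the class of the divisor $\mm_{8,7}^2$ is a positive multiple of
\begin{equation}\label{bn}
\mathfrak{bn}:=22\lambda-3\delta_0-14\delta_1-24\delta_2-30\delta_3-32\delta_4.
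\end{equation}
As in \cite{F1}, these formulas combine to give
\begin{equation}\label{can}
K_{\sbar_8^+}\equiv 8\thet+\frac{1}{2}\pi^*(\mathfrak{bn})+\sum_{i=1}^4\bigl(a_i\alpha_i+(a_i+4)\beta_i\bigr),
\end{equation}
where $(a_1, \ldots, a_4)=(4,10,13,14)$. Ludwig \cite{L} proved that for $g\geq 4$, pluricanonical forms on the smooth locus of $\sbar_g^+$ extend to every desingularization. The Kodaira dimension of $\sbar_8^+$ is therefore the Iitaka dimension of $K_{\sbar_8^+}$.

Finally, we need two statements about smooth curves:

\begin{theorem}[Mukai, \cite{M} Main Theorem]\label{mukai}
A smooth curve of genus $8$ having no $\mathfrak g^2_7$ is isomorphic to a transversal intersection of $G(2,6)\subset \PP^{14}$ with a $7$-plane.
\end{theorem}

\begin{theorem}[Teixidor, \cite{T1} Theorem 2.16]\label{teixidor}
If $[C,\eta]$ is a general point of a component of $\thet$, then $|\eta|$ is a base point free pencil.
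\end{theorem}

\section{Linear sections of $G(2,6)$ and the Kodaira dimension of $\sbar_8^+$}

Let $V$ be a $6$-dimensional vector space, with a fixed isomorphism $\wedge^6 V\cong \mathbb C$. The Grassmannian $\GG=G(2,V)\subset \PP(\wedge^2 V)$ has dimension $8$, degree $14$ and canonical bundle $\OO_{\GG}(-6)$. It is arithmetically Cohen-Macaulay \cite{Ho}, and its ideal is generated by the quadratic forms
$$q_{\omega}(x):=\omega\wedge x\wedge x, \qquad \omega\in \wedge^2 V.$$
Consequently, if $W\subset \wedge^2 V$ is an $8$-dimensional subspace such that $C_W:=\GG\cap \PP(W)$ is a curve, then $C_W$ is connected of arithmetic genus $8$, it is canonically embedded in $\PP(W)$, and every quadric containing it is the restriction of some $q_{\omega}$.

Let $U\subset G(8,\wedge^2 V)$ be the open set where $C_W$ is a nodal (possibly smooth) curve. These curves are stable, since $\omega_{C_W}=\OO_{C_W}(1)$ is ample. We obtain a morphism
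$$\mu:U\rightarrow \mm_8,$$
which is dominant by Theorem \ref{mukai}. Note that a line in $G(8,\wedge^2 V)$ is a pencil of hyperplanes in an $8$-plane of $\PP^{14}$.

\begin{lemma}\label{grass} The following hold:
\begin{enumerate}
\item[(i)] Every regular function on $U$ is constant.
\item[(ii)] For every line $\ell\subset U$, one has $\ell\cdot \mu^*(\lambda)=9$ and $\ell\cdot \mu^*(\delta_0)=66$.
\item[(iii)] $\mu(U)\subset \cM^{\circ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general line $\ell_0\subset G(8,\wedge^2 V)$ is a Lefschetz pencil on a smooth $K3$ surface $X$ of degree $14$, hence $\ell_0\subset U$. Every hypersurface in the Grassmannian meets $\ell_0$, so the complement of $U$ has codimension at least $2$. This proves (i). It also shows that divisor classes on $U$ are multiples of the Pl\"ucker class, so it suffices to check (ii) for $\ell_0$.

A separating node of a stable curve is a base point of its canonical system. Thus $\mu(U)$ is disjoint from $\Delta_1, \ldots, \Delta_4$, and the usual formulas for a pencil of curves of genus $g=8$, cf. \cite{FP} Lemma 2.4, read
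$$\ell_0\cdot \mu^*(\lambda)=\chi(\OO_X)+g-1=9, \qquad \ell_0\cdot \mu^*(\delta_0)=c_2(\mathrm{Bl}_{14}X)+4(g-1)=66.$$

Since $\mu$ is dominant, a Cartier multiple of $\mm_{8,7}^2$ pulls back to an effective divisor on $U$ with support $\mu^{-1}(\mm_{8,7}^2)$. By (\ref{bn}), its degree on $\ell_0$ is a multiple of $22\cdot 9-3\cdot 66=0$. Its closure in the Grassmannian is therefore empty, which proves (iii).
\end{proof}

We can now deduce the theorem from Proposition \ref{pencil}, whose proof is given in Section 3.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{can}), we have $K_{\sbar_8^+}\equiv E$, where $E$ is an effective $\mathbb Q$-divisor disjoint from $\cS^{\circ}-\Theta^{\circ}$. For $n>0$ sufficiently divisible, a non-zero section of $nK_{\sbar_8^+}$ is thus given by a rational function $\varphi$ which is regular on $\cS^{\circ}-\Theta^{\circ}$. We show that $\varphi$ is constant, so that $h^0(nK_{\sbar_8^+})=1$.

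Suppose that $\varphi$ has a pole along a component of $\Theta^{\circ}$, and let $k>0$ be the highest order of such a pole. Then $D:=\mathrm{div}(\varphi)_{|\cS^{\circ}}+k\Theta^{\circ}$ is an effective divisor on $\cS^{\circ}$ whose support does not contain $\Theta^{\circ}$. Proposition \ref{pencil} provides a complete curve $R\subset \cS^{\circ}$ with
$$0\leq R\cdot D=k\,(R\cdot \thet)<0,$$
which is absurd. By normality, $\varphi$ is regular on $\cS^{\circ}$.

The map $\pi:\cS^{\circ}\rightarrow \cM^{\circ}$ is a finite surjection of normal varieties, hence the minimal polynomial of $\varphi$ over $\mathbb C(\cM^{\circ})$ has coefficients which are regular on $\cM^{\circ}$. Pulling back along the dominant morphism $\mu:U\rightarrow \cM^{\circ}$, we see from Lemma \ref{grass} that these coefficients are constant. So $\varphi$ is algebraic over $\mathbb C$, that is, constant.
\end{proof}

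\section{A pencil $R$ on a $7$-nodal $K3$ surface with $R\cdot \thet<0$}

This section contains the proof of Proposition \ref{pencil}. We start with the piece of linear algebra that replaces \cite{FV2} Proposition 6.1.

\begin{lemma}\label{smooth}
Let $W\subset \wedge^2 V$ be an $8$-dimensional subspace on which $q=q_{\omega}$ has rank $3$, and let $N\subset W$ be the kernel of $q_{|W}$. If $\PP(N)\cap \GG=\emptyset$, then $q$ is non-degenerate.
\end{lemma}

\begin{proof}
The kernel of $q$ is $M:=\{x\in \wedge^2 V:\omega\wedge x=0\}$, and it is zero when $\omega$ has rank $6$. Since $\omega\neq 0$, there are two other possibilities, written in a suitable basis of $V$:
\begin{itemize}
\item $\omega=e_1\wedge e_2+e_3\wedge e_4$. Then $M$ is a hyperplane in $\wedge^2\langle e_1, \ldots, e_4\rangle$, and $\GG$ cuts a quadric hypersurface on $\PP(M)=\PP^4$.
\item $\omega=e_1\wedge e_2$. Then $M=\langle e_1,e_2\rangle\wedge V$, and $\GG$ cuts on $\PP(M)=\PP^8$ the $5$-dimensional variety of lines in $\PP(V)$ meeting a fixed line.
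\end{itemize}
In both cases $\dim M=2c+3$, where $c\in \{1,3\}$ is the codimension of $\GG\cap \PP(M)$ in $\PP(M)$.

Let $j$ be the dimension of $W\cap M=N\cap M$. The $q$-orthogonal $W^{\perp}$ has dimension $15-(8-j)=7+j$, and it contains $N+M$. As $\dim N=5$, we get
$$5+(2c+3)-j\leq 7+j,$$
hence $j\geq c+1$. The linear space $\PP(N\cap M)\subset \PP(M)$ thus has dimension at least $c$, so it meets $\GG$. This contradicts the hypothesis.
\end{proof}

\subsection{Construction of the surface}
Let $D$ be as in Proposition \ref{pencil}. Using Theorem \ref{teixidor}, we choose $[C,\eta]\in \Theta^{\circ}-D$ such that $C$ is smooth and $|\eta|$ is a base point free pencil. Since $[C]\in \cM^{\circ}$, Theorem \ref{mukai} allows us to write $C=C_W$. A basis $s_0,s_1$ of $H^0(C,\eta)$ gives three independent linear forms
$$x_0:=s_0^2,\quad x_1:=s_0s_1,\quad x_2:=s_1^2 \quad \mbox{ in } H^0(C,K_C)=W^{\vee},$$
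with no common zero on $C$. The form $x_0x_2-x_1^2$ vanishes on $C$, so it is the restriction to $W$ of some $q=q_{\omega}$. Its kernel $N=\{x_0=x_1=x_2=0\}$ satisfies $\PP(N)\cap \GG=\PP(N)\cap C=\emptyset$. By Lemma \ref{smooth}, the $13$-dimensional quadric
$$\tilde{Q}:=\{q=0\}\supset \GG$$
is smooth.

Now $\dim W^{\perp}=7$ and $W\cap W^{\perp}=N$. A complement of $N$ in $W^{\perp}$ is $2$-dimensional, so it contains a vector $v\neq 0$ with $q(v)=0$. We set
$$\Lambda:=\PP(W\oplus \mathbb C v)=\PP^8 \quad \mbox{ and } \quad T:=\tilde{Q}\cap \Lambda.$$
If the forms $x_i$ are extended by $x_i(v)=0$, then $T$ is again defined by $x_0x_2-x_1^2$. It is a cone over a smooth conic, with vertex $\Pi:=\PP(N\oplus \mathbb C v)=\PP^5$. Let $L$ be the line bundle on $T-\Pi$ obtained by pulling back the degree one line bundle of the conic. Then
$$L^{\otimes 2}\cong \OO_{T-\Pi}(1) \quad \mbox{ and } \quad L_{|C}\cong \eta.$$

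We keep $T$ fixed and move the Grassmannian inside $\tilde{Q}$. For $\gamma\in SO(q)$, we define
$$S_{\gamma}:=\gamma(\GG)\cap \Lambda=\gamma(\GG)\cap T.$$

\begin{lemma}\label{nodes}
For a general $\gamma\in SO(q)$, the scheme $S_{\gamma}$ is a surface which is smooth away from $\Pi$. It meets $\Pi$ in seven points $p_1, \ldots, p_7$, and these are ordinary double points of $S_{\gamma}$.
\end{lemma}

\begin{proof}
The connected group $SO(q)$ acts transitively on $\tilde{Q}$. By Kleiman's theorem \cite{K}, a general translate $\gamma(\GG)$ is transversal in $\tilde{Q}$ to the smooth subvarieties $T-\Pi$ and $\Pi$, of dimensions $7$ and $5$. Since $\GG$ has codimension $5$ in $\tilde{Q}$, the first intersection is a smooth surface and the second one is finite and reduced. The group $H^{10}(\tilde{Q},\mathbb Z)$ is generated by the fifth power of the hyperplane class $h$. From $\deg \GG=14$ and $\deg \tilde{Q}=2$ we find $[\GG]=7h^5$, so $\gamma(\GG)\cap \Pi$ consists of seven points.

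At such a point, let $f_1, \ldots, f_5$ be local functions on $\PP^{14}$ cutting out $\gamma(\GG)$ in $\tilde{Q}$. By transversality they restrict to local coordinates on $\Pi$. Together with the dehomogenized forms $x_0,x_1,x_2$, they are therefore local coordinates on $\Lambda$. In these coordinates $S_{\gamma}$ is given by $f_1=\cdots=f_5=x_0x_2-x_1^2=0$.
\end{proof}

\begin{lemma}\label{lefschetz}
Let $S=S_{\gamma}$ be as in Lemma \ref{nodes}, and let $\{H_t\}_{t\in \PP^1}$ be a general pencil of hyperplanes in $\Lambda$. Then all the curves $C_t:=S\cap H_t$ are nodal, and the general one is smooth. Each $p_i$ lies on exactly one member $C_{t_i}$, and it is the only singular point of that member.
\end{lemma}

\begin{proof}
On $S-\Pi$ the usual argument for Lefschetz pencils applies, cf. \cite{Vo} Section 2.1. The pairs $(x,H)$, where $H$ is a hyperplane tangent to $S$ at $x\in S-\Pi$, form a smooth variety of dimension $7$. Its projection to $\Lambda^{\vee}=\PP^8$ is an immersion at $(x,H)$ precisely when $x$ is a node of $S\cap H$. The remaining pairs have image of dimension at most $6$ by \cite{H} Proposition III.10.6, and a general line in $\Lambda^{\vee}$ avoids this image.

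No $p_i$ is a base point of the pencil, and the member $H_{t_i}$ through $p_i$ is general among the hyperplanes containing $p_i$. It cuts the tangent cone of $S$ at $p_i$ in two distinct lines, so $C_{t_i}$ has a node at $p_i$. By Bertini's theorem, $C_{t_i}$ is smooth elsewhere and the general $C_t$ is smooth.
\end{proof}

\subsection{Proof of Proposition \ref{pencil}}
Let $\Omega\subset SO(q)\times \Lambda^{\vee}$ be the open set of pairs $(\gamma,H)$ such that $S_{\gamma}\cap H$ is a nodal curve disjoint from $\Pi$. Such a curve is projectively equivalent to the linear section $\GG\cap \gamma^{-1}(H)$, hence it is stable and $L$ restricts to a square root of its dualizing sheaf. This gives a family of spin curves over $\Omega$, whose fibre over $(1,\PP(W))$ is $[C,\eta]$. Since $\Omega$ is irreducible, all these spin curves are even, and by Lemma \ref{grass} (iii) we obtain a morphism $\Omega\rightarrow \cS^{\circ}$. The preimage of $D$ is a proper closed subset of $\Omega$, because $[C,\eta]\notin D$.

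We choose a general $\gamma$ and then a general pencil $\{H_t\}_{t\in \PP^1}$. By Lemma \ref{lefschetz}, the spaces $\gamma^{-1}(H_t)$ form a line $\ell\subset U$, and $(\gamma,H_t)\in \Omega$ for $t\neq t_1, \ldots, t_7$. The map $t\mapsto [C_t,L_{|C_t}]$ extends over these seven points to a morphism
$$m:\PP^1\rightarrow \sbar_8^+, \quad \mbox{ with } \ \pi\circ m=\mu_{|\ell}.$$
Its image $R$ lies in $\cS^{\circ}$ by Lemma \ref{grass} (iii), and $R\not\subset D$ by the generality of our choices. Furthermore $\deg m^*(\lambda)=9$, while (\ref{boundary}) gives an equality of effective $\mathbb Q$-divisors of degree $66$ on $\PP^1$:
\begin{equation}\label{split}
m^*(A_0)+2m^*(B_0)=\mu_{|\ell}^*(\Delta_0).
\end{equation}

For $t\neq t_1, \ldots, t_7$, the spin structure $m(t)$ is a line bundle on the stable curve $C_t$. Hence $m^*(B_0)$ is supported on $\{t_1, \ldots, t_7\}$. At the unique node $p_i$ of $C_{t_i}$, the total space of the pencil has local equation $xy=(t-t_i)^{n_i}$, where $n_i$ is the multiplicity of $t_i$ in $\mu_{|\ell}^*(\Delta_0)$. As $p_i$ is not a base point, this total space is locally isomorphic to $S$, so $n_i=2$ by Lemma \ref{nodes}. It now follows from (\ref{split}) that $2\deg m^*(B_0)\leq 14$, that is, $\deg m^*(A_0)\geq 52$. Since $R$ misses $B_1, \ldots, B_4$, formula (\ref{theta}) yields
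$$\deg m^*(\thet)=\frac{1}{4}\deg m^*(\lambda)-\frac{1}{16}\deg m^*(A_0)\leq \frac{9}{4}-\frac{52}{16}=-1.$$
Thus $R$ is a rational curve with $R\cdot \thet<0$. This finishes the proof of Proposition \ref{pencil}, and with it that of Theorem \ref{main}. \hfill $\Box$

\begin{remark}\label{compare}
The $8$-planes $\PP(W\oplus \mathbb C v)$, where $[v]\in \PP(W^{\perp}/N)=\PP^1$, form the pencil of extensions considered in \cite{FV2} Proposition 6.2. On its general member $q$ has rank $4$, and this leads to the doubly elliptic surfaces used there. We have taken instead one of the two members on which the rank drops to $3$. This is consistent with the parameter count in the proof of \cite{FV2} Proposition 6.1, which only prevents a general $C$ from lying on infinitely many such $7$-nodal surfaces.
\end{remark}

\begin{remark}
The proof of Lemma \ref{nodes} applies to any non-degenerate $q_{\omega}$ and any $8$-plane on which it has rank $3$. A general hyperplane section of $S_{\gamma}$ is then a smooth curve with a globally generated theta-characteristic, and by Lemma \ref{grass} (iii) the latter has $h^0=2$. So Theorem \ref{teixidor} can also be recovered from the irreducibility of $\thet$, for which see \cite{T2} Theorem 2.4 and \cite{T1}.
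\end{remark}

\end{document}
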